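\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\B{\mathbb B}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\CF{\mathcal F}
\def\CH{\mathcal H}
\def\CM{\mathcal M}
\def\CQ{\mathcal Q}
\def\ncB{\mathfrak B}
\def\eps{\varepsilon}
\def\norm#1{\left\|#1\right\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Mult}{Mult}

\begin{document}

\title[Lifting invertible multipliers]{Lifting invertible multipliers to the noncommutative ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
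Every multiplier of the Drury--Arveson space is the restriction to scalar points of a bounded noncommutative function on the row ball. The commutant lifting theorem provides such a function with the same norm, but gives no control over its inverse.

We prove that, in finitely many variables, every invertible multiplier lifts to a bounded noncommutative function with bounded inverse. The same holds for the quotient of the multiplier algebra by any homogeneous ideal, with bounds independent of the ideal. The main step is to show that every invertible multiplier is, up to a constant factor, an imaginary power of the Cayley transform of a contractive multiplier.

As applications, invertible multipliers on a homogeneous variety extend to invertible multipliers on the ball, and every bounded truncated Toeplitz form on a homogeneous quotient of the Drury--Arveson space has a bounded noncommutative pluriharmonic symbol.
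\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Dilation theory studies a tuple of operators by realizing it as a corner of a tuple of isometries. Much of its strength comes from the commutant lifting theorem, by which an operator commuting with the tuple lifts, with the same norm, to an operator commuting with the isometries. The purpose of this article is to decide whether an \emph{invertible} operator in the commutant has an \emph{invertible} lifting, for the $d$-shift and for its homogeneous quotients.

We start with the case of one variable. For an inner function $\theta$, Sarason \cite{Sarason1} identified the commutant of the compressed shift on $H^2\ominus\theta H^2$ with the quotient $H^\infty/\theta H^\infty$. That each invertible element of this quotient is the class of an invertible element of $H^\infty$ is a much deeper fact. It follows from Treil's theorem that $H^\infty$ has Bass stable rank one \cite{Treil}.

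In several variables the role of the shift is played by the $d$-shift on the Drury--Arveson space $H^2_d$ over the unit ball $\B_d\subset\C^d$ \cite{Arveson}, whose commutant is the multiplier algebra $\CM_d$. Its isometric dilation acts on the full Fock space. The commutant of the dilation is the algebra $H^\infty(\ncB_d)$ of bounded noncommutative (nc for short) functions on the set $\ncB_d$ of strict row contractions of matrices of all sizes \cite{Popescu2,SSS}. By the work of Popescu \cite{Popescu1}, Davidson and Pitts \cite{DP}, and Arias and Popescu \cite{AP}, restriction to scalar points is a quotient map from $H^\infty(\ncB_d)$ onto $\CM_d$. Further, every homogeneous ideal $I\subset\C[z_1,\dots,z_d]$ determines a quotient $\CM_I$ of $\CM_d$. When $I$ is radical, $\CM_I$ is the multiplier algebra of the corresponding variety (cf.\ \cite{DRS}). The problem is then the following.

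\medskip
\noindent\emph{Is every invertible element of $\CM_I$ the image of an invertible element of $H^\infty(\ncB_d)$?}
\medskip

To our knowledge this has not been settled for any $d\ge2$, even when $I=\{0\}$. Exponentials clearly lift, and so there is no difficulty in the norm closure of the polynomials, whose invertible group is connected. The invertible group of $\CM_d$ is not connected: the multiplier $(1-z_1)^i$ has no bounded logarithm. Moreover, the natural liftings of a function without zeros may be singular at matrix points (see Example \ref{ex:symmetric}). This phenomenon also underlies the theory of free outer functions of Aleman, Hartz, McCarthy and Richter \cite{AHMR}.

We answer the question affirmatively for every finite $d$ and every proper homogeneous ideal $I$. Our main result, Theorem \ref{thm:main}, says that an invertible $\varphi\in\CM_I$ with $\varphi(0)=1$ has a lifting of the form
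\[
F=e^G,\qquad \sup_{X\in\ncB_d}\norm{\re G(X)}\le C,
\]
where $C$ depends only on $d$ and on a bound for the norms of $\varphi$ and $\varphi^{-1}$. The ideal need not be radical, its variety may have arbitrary singularities, and $C$ does not depend on it.

The obstacle is that a lifting theorem preserves one operator inequality, while invertibility asks for two. For instance, a function whose multiplication operator has positive real part lifts to an nc function with positive real part (cf.\ Jury and Martin \cite{JM}), but an upper bound for the real part is lost in the process. We replace the two inequalities by a single one. Writing $\varphi=e^g$, we prove that
\[
\psi=\tanh(i\eps g)
\]
is a \emph{contractive} multiplier for small $\eps>0$. Then $\varphi$ is a function of $\psi$ alone, and the same function of a contractive lifting of $\psi$ is the required $F$. It is essential that the norm of $\psi$ be at most $1$ and not merely close to $1$, since $|\psi|$ has supremum $1$ as soon as the argument of $\varphi$ is unbounded.

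Section \ref{sec:prelim} collects the background. Section \ref{sec:cayley} is the core of the article and contains the proof that $\psi$ is contractive. We first establish the corresponding inequality on a Bergman space with a large weight, where integral estimates are available, and then carry it back by conjugating the radial derivative with $e^{i\eps g}$. Both devices have classical antecedents. Small exponentials of a function are used in a similar way by Helson and Szeg\H{o} \cite{HS} and by Coifman, Rochberg and Weiss \cite{CRW}. Conjugation of a derivative by an exponential is the basis of the spectral theory of integration operators, for which see Aleman and Constantin \cite{AC}.

In Section \ref{sec:lifting} we deduce the lifting theorem and some of its consequences. We also show that homogeneity cannot be dropped, and that the bounds must grow at least exponentially.

Finally, Section \ref{sec:symbol} treats the linear counterpart of the problem. Sarason \cite{Sarason2} asked whether a bounded truncated Toeplitz operator always has a bounded symbol. The answer is negative in general \cite{BCFMT}. It is positive for the Paley--Wiener space \cite{Rochberg}, and for finite Toeplitz matrices with a constant independent of their size \cite{BT}. Theorem \ref{thm:symbol} extends the last result, which is the case $d=1$, to all homogeneous quotients of $H^2_d$.

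\section{Preliminaries}\label{sec:prelim}

Throughout, $d$ is a positive integer. We write $\C[z]$ and $\C[[z]]$ for the polynomials and the formal power series in $d$ commuting variables, and we identify a holomorphic function with its Taylor series at the origin. The radial derivative $R=\sum_j z_j\,\partial/\partial z_j$ multiplies a homogeneous polynomial of degree $n$ by $n$. We set $(t)_n=t(t+1)\cdots(t+n-1)$.

\subsection{A scale of spaces on the ball}

For $t>0$, let $\CH_t$ be the Hilbert space on $\B_d$ with reproducing kernel
\[
k_t(z,\zeta)=(1-\langle z,\zeta\rangle)^{-t}.
\]
Thus $\CH_1=H^2_d$. Homogeneous polynomials of different degrees are orthogonal, and for homogeneous $p,q$ of degree $n$,
\begin{equation}\label{eq:norms}
\langle p,q\rangle_t=\frac{n!}{(t)_n}\langle p,q\rangle_1 .
\end{equation}
The multiplier norm on $\CH_t$ dominates the supremum norm. If $t\ge s$, then $k_t/k_s$ is a positive kernel. Hence, by the Schur product theorem, a multiplier of $\CH_s$ is a multiplier of $\CH_t$ with no larger norm.

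For $\beta>d$, the space $\CH_\beta$ is the weighted Bergman space of the probability measure $dv_\beta=c_\beta(1-|z|^2)^{\beta-d-1}dv$, where $v$ is volume measure. The orthogonal projection of $L^2(v_\beta)$ onto $\CH_\beta$ is the integral operator with kernel $k_\beta$ (see \cite[Chapter 2]{Zhu}).

\begin{lem}\label{lem:derivative}
Let $\Phi$ and $\Psi$ be multipliers of $\CH_s$ of norm at most $\kappa$, and let $t\ge s$. Then the inclusion, the operator $R$, and multiplication by $\Psi R\Phi$ are bounded from $\CH_t$ to $\CH_{t+2}$, with norms at most $1$, $t+1$ and $2\kappa^2(t+1)$, respectively.
\end{lem}

\begin{proof}
For $p$ homogeneous of degree $n$, Equation \eqref{eq:norms} gives
\[
\norm{p}_{t+2}^2=\frac{t(t+1)}{(n+t)(n+t+1)}\norm{p}_t^2 .
\]
This proves the first two bounds. The third follows from the identity $(R\Phi)f=R(\Phi f)-\Phi Rf$.
\end{proof}

\subsection{Homogeneous ideals and formal multipliers}

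The pairing $\langle a,f\rangle_t$ of a formal series $a$ with a polynomial $f$ is a finite sum, so it is always defined. For $a\in\C[[z]]$ and $f\in\C[z]$, let $M_{a,t}^*f$ be the unique polynomial such that
\[
\langle p,M_{a,t}^*f\rangle_t=\langle ap,f\rangle_t,\qquad p\in\C[[z]].
\]
Its degree is at most that of $f$, and $M_{ab,t}^*=M_{a,t}^*M_{b,t}^*$. If $a$ is a multiplier of $\CH_t$, this is the usual adjoint.

Let $I\subset\C[z]$ be a proper homogeneous ideal, possibly zero. For $a,b\in\C[[z]]$ we write $a\equiv b$ if all homogeneous components of $a-b$ lie in $I$. This congruence is compatible with sums, products and $R$, and with the substitution of series without constant term into a power series in one variable. Let
\[
\CQ=\{f\in\C[z]: f\perp I\}.
\]
By \eqref{eq:norms}, this space is the same for all the inner products $\langle\cdot,\cdot\rangle_t$. It contains $1$ and is invariant under every $M_{a,t}^*$. Moreover, $M_{a,t}^*$ vanishes on $\CQ$ if and only if $a\equiv0$.

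\begin{defn}
For $a\in\C[[z]]$, put
\[
\norm{a}_{I,t}=\sup\{\|M_{a,t}^*f\|_t: f\in\CQ,\ \norm{f}_t\le1\}.
\]
The algebra $\CM_I$ consists of the congruence classes of the series $a$ for which $\norm{a}_I:=\norm{a}_{I,1}$ is finite.
\end{defn}

When $I=\{0\}$, the quantity $\norm{a}_{I,t}$ is the multiplier norm on $\CH_t$, so that $\CM_{\{0\}}=\CM_d$. When $I$ is radical with zero set $V\subset\B_d$, the algebra $\CM_I$ is the multiplier algebra of the restriction of $H^2_d$ to $V$ (cf.\ \cite{DRS}).

\subsection{Noncommutative functions and commutant lifting}

The nc ball is the set
\[
\ncB_d=\coprod_{n\ge1}\Big\{X\in(\C^{n\times n})^d:\ \norm{X}:=\Big\|\sum_jX_jX_j^*\Big\|^{1/2}<1\Big\}.
\]
By an \emph{analytic nc function} on $\ncB_d$ we mean a power series in $d$ free variables whose homogeneous expansion converges uniformly on $\{\norm{X}\le r\}$ for each $r<1$; see \cite{KVV} for the general theory. The bounded ones form the Banach algebra $H^\infty(\ncB_d)$ under the supremum norm.

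Let $\CF$ be the full Fock space of free power series with square summable coefficients. The map sending $F$ to the operator $L_F$ of left multiplication by $F$ identifies $H^\infty(\ncB_d)$ isometrically with the commutant of the right creation operators on $\CF$ (see \cite{Popescu2,SSS}).

Let $\pi$ be the homomorphism from free power series to $\C[[z]]$ which makes the variables commute. For an analytic nc function $F$, the series $\pi(F)$ is the restriction of $F$ to $\B_d$. We say that $F$ \emph{lifts} $a\in\C[[z]]$, or the class of $a$, if $\pi(F)\equiv a$. We use the commutant lifting theorem in the following form.

\begin{thm}[\cite{Popescu1}; see also \cite{AP,DP}]\label{thm:clt}
If $F\in H^\infty(\ncB_d)$, then $\pi(F)\in\CM_d$ and $\norm{\pi(F)}_I\le\norm{\pi(F)}_{\CM_d}\le\norm{F}_\infty$. Conversely, if $\norm{a}_I<\infty$, then $a$ has a lifting $F\in H^\infty(\ncB_d)$ with $\norm{F}_\infty=\norm{a}_I$.
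\end{thm}

Let us relate this to the usual formulation. The map $\pi$ restricts to a coisometry from $\CF$ onto $H^2_d$. Its adjoint identifies the closure of $\CQ$ with a subspace of $\CF$ which contains the vacuum and is co-invariant for the right creation operators. On this subspace their adjoints act as the operators $M_{z_j,1}^*$, and these commute with $M_{a,1}^*$. The theorem of \cite{Popescu1} extends $M_{a,1}^*$ to an operator $L_F^*$ of the same norm. Then $M_{\pi(F),1}^*=M_{a,1}^*$ on $\CQ$, that is, $\pi(F)\equiv a$.

\section{A contractive multiplier attached to an invertible one}\label{sec:cayley}

In this section we work with an arbitrary $s>0$, since this costs nothing. We fix $\kappa\ge1$, a proper homogeneous ideal $I$, and two multipliers $\Phi,\Psi$ of $\CH_s$ satisfying
\begin{equation}\label{eq:hyp}
\norm{\Phi}_{\Mult(\CH_s)}\le\kappa,\quad \norm{\Psi}_{\Mult(\CH_s)}\le\kappa,\quad \Phi(0)=1,\quad \Phi\Psi\equiv1 .
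\end{equation}
The constants $C_1,C_2,\dots$ below depend only on $d$, $s$ and $\kappa$.

When $I\ne\{0\}$, the function $\Phi$ may have zeros in $\B_d$. As a substitute for its logarithm we take the holomorphic function $g$ given by
\begin{equation}\label{eq:g}
A=\Psi R\Phi,\qquad g(z)=\int_0^1A(rz)\,\frac{dr}{r}.
\end{equation}
The integral converges since $A(0)=0$, and we have $g(0)=0$ and $Rg=A$. The objective of this section is the following result.

\begin{thm}\label{thm:contractive}
There exists $\eps_0=\eps_0(d,s,\kappa)>0$ such that, whenever \eqref{eq:hyp} holds, the function $g$ satisfies $e^g\equiv\Phi$ and
\[
\norm{\tanh(i\eps g)}_{I,s}\le1,\qquad 0<\eps\le\eps_0 .
\]
\end{thm}

Here $\tanh(i\eps g)$ is understood as a formal power series. For $0\le\eps\le1$ we write $w=e^{i\eps g}$ and introduce the sesquilinear forms
\begin{equation}\label{eq:form}
B_t^\eps(f,h)=\langle M_{1/w,t}^*f,\ M_{w,t}^*h\rangle_t,\qquad f,h\in\CQ .
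\end{equation}
The theorem will follow once we know that $B_s^\eps$ is close to the inner product of $\CH_s$. Neither of the two operators in \eqref{eq:form} need be bounded, so this requires a cancellation between them.

\subsection{The logarithm}

For $z,\zeta\in\B_d$, put
\[
\delta(z,\zeta)=\frac{2\,|1-\langle z,\zeta\rangle|}{(1-|z|^2)^{1/2}(1-|\zeta|^2)^{1/2}} .
\]
If $\rho$ is the Bergman distance, normalized by $\tanh\rho(0,z)=|z|$, then $\delta=2\cosh\rho$. In particular $\delta\ge e^\rho\ge1$.

\begin{lem}\label{lem:log}
We have $e^g\equiv\Phi$ and $e^{-g}\equiv\Psi$. Moreover, there is $b=b(d,\kappa)>0$ such that
\begin{equation}\label{eq:bloch}
e^{|g(z)-g(\zeta)|}\le\delta(z,\zeta)^b,\qquad z,\zeta\in\B_d .
\end{equation}
\end{lem}

\begin{proof}
From \eqref{eq:hyp} and \eqref{eq:g},
\[
R(e^{-g}\Phi)=e^{-g}(R\Phi)(1-\Psi\Phi)\equiv0 .
\]
Thus the homogeneous components of $e^{-g}\Phi$ of positive degree lie in $I$. Its constant term is $1$, so $e^{-g}\Phi\equiv1$. Multiplying by $e^g$ and by $\Psi$ gives the two congruences.

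The Schwarz--Pick lemma on discs through the origin gives $(1-|z|^2)|R\Phi(z)|\le\kappa$, and hence $(1-|z|^2)|Rg(z)|\le\kappa^2$. By the standard characterizations of the Bloch space (\cite{Timoney}, \cite[Section 3.1]{Zhu}), there is a constant $c(d)$ such that every holomorphic function $u$ on $\B_d$ satisfies
\[
|u(z)-u(\zeta)|\le c(d)\,\rho(z,\zeta)\,\sup_{\xi\in\B_d}(1-|\xi|^2)|Ru(\xi)| .
\]
This proves \eqref{eq:bloch} with $b=c(d)\kappa^2$.
\end{proof}

\subsection{Estimates on a weighted Bergman space}

Let $N$ be the least positive integer for which
\[
\beta:=s+2N>d+b .
\]
Taking $\zeta=0$ in \eqref{eq:bloch}, we get $e^{|g(z)|}\le2^b(1-|z|^2)^{-b/2}$. Therefore $e^{\lambda g}\in\CH_\beta$ for all complex $\lambda$ with $|\lambda|\le1$.

If $a\in\CH_\beta$ and $f$ is a polynomial, then $\langle ap,f\rangle_\beta=\int p\,\overline{\bar af}\,dv_\beta$ for every polynomial $p$. So $M_{a,\beta}^*f$ is the projection of $\bar af$ onto $\CH_\beta$, that is,
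\begin{equation}\label{eq:adjoint}
(M_{a,\beta}^*f)(z)=\int_{\B_d}\overline{a(\zeta)}\,f(\zeta)\,k_\beta(z,\zeta)\,dv_\beta(\zeta).
\end{equation}

\begin{lem}\label{lem:schur}
The operator
\[
(\Lambda u)(z)=\int_{\B_d}\delta(z,\zeta)^b\,|k_\beta(z,\zeta)|\,u(\zeta)\,dv_\beta(\zeta)
\]
is bounded on $L^2(v_\beta)$, with norm at most $C_1$.
\end{lem}

\begin{proof}
Recall from \cite[Proposition 1.4.10]{Rudin} that for $\tau>-1$ and $c>0$,
\[
\int_{\B_d}\frac{(1-|\zeta|^2)^\tau}{|1-\langle z,\zeta\rangle|^{d+1+\tau+c}}\,dv(\zeta)\le\frac{C(d,\tau,c)}{(1-|z|^2)^{c}} .
\]
Take $c=(\beta-d-b)/2>0$ and $\tau=c-1$, so that $d+1+\tau+c=\beta-b$. For $u(\zeta)=(1-|\zeta|^2)^{-(\beta-d)/2}$ we obtain
\[
(\Lambda u)(z)=\frac{2^bc_\beta}{(1-|z|^2)^{b/2}}\int_{\B_d}\frac{(1-|\zeta|^2)^{\tau}}{|1-\langle z,\zeta\rangle|^{\beta-b}}\,dv(\zeta)\le C_1u(z).
\]
The kernel of $\Lambda$ is nonnegative and symmetric, so Schur's test applies.
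\end{proof}

If $I=\{0\}$, then $\re g=\log|\Phi|$ is bounded. For a general ideal $\re g$ may be unbounded, and the next lemma shows that the elements of $\CQ$ carry little mass where it is large. No information on the geometry of the variety is needed.

\begin{lem}\label{lem:localization}
For every $f\in\CQ$ we have $\norm{(\re g)f}_{L^2(v_\beta)}\le2\kappa C_1\norm{f}_\beta$.
\end{lem}

\begin{proof}
Put $h=M_{e^g,\beta}^*f$. Since $f\in\CQ$ and $e^g\equiv\Phi$, we have $h=M_{\Phi,\beta}^*f$, and therefore $\norm{h}_\beta\le\kappa\norm{f}_\beta$. On the other hand, $f=M_{e^{-g},\beta}^*h$. Hence, by \eqref{eq:adjoint} and \eqref{eq:bloch},
\[
|e^{g(z)}f(z)|\le\int_{\B_d}e^{\re(g(z)-g(\zeta))}|h(\zeta)|\,|k_\beta(z,\zeta)|\,dv_\beta(\zeta)\le(\Lambda|h|)(z).
\]
Thus $\norm{e^gf}_\beta\le\kappa C_1\norm{f}_\beta$. The same argument with $-g$ and $\Psi$ in place of $g$ and $\Phi$ gives the same bound for $e^{-g}f$. It remains to note that $|\re g|\le|e^g|+|e^{-g}|$.
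\end{proof}

\begin{prop}\label{prop:bergman}
For $0\le\eps\le1$ and $f,h\in\CQ$,
\[
|B_\beta^\eps(f,h)-\langle f,h\rangle_\beta|\le C_2\,\eps\norm{f}_\beta\norm{h}_\beta .
\]
\end{prop}

\begin{proof}
The function $E=w\,M_{1/w,\beta}^*f-f$ belongs to $\CH_\beta$, and the quantity to be estimated is $|\langle E,h\rangle_\beta|$. By \eqref{eq:adjoint},
\[
E(z)=\int_{\B_d}\Big(e^{i\eps(g(z)+\overline{g(\zeta)})}-1\Big)f(\zeta)\,k_\beta(z,\zeta)\,dv_\beta(\zeta).
\]
Write $g(z)+\overline{g(\zeta)}=2\re g(z)+\eta$ with $\eta=\overline{g(\zeta)-g(z)}$. The factor $e^{2i\eps\re g(z)}$ is unimodular, and the power series of the exponential shows that $|e^{i\eps\eta}-1|\le\eps e^{|\eta|}$. Consequently,
\begin{align*}
\Big|e^{i\eps(g(z)+\overline{g(\zeta)})}-1\Big|
&\le|e^{i\eps\eta}-1|+|e^{2i\eps\re g(z)}-1|\\
&\le\eps\,\big(1+2|\re g(z)|\big)\,\delta(z,\zeta)^b .
\end{align*}
Hence $|E|\le\eps(1+2|\re g|)\,\Lambda|f|$. By the Cauchy--Schwarz inequality and Lemmas \ref{lem:schur} and \ref{lem:localization},
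\begin{align*}
|\langle E,h\rangle_\beta|
&\le\eps\,\big\|\Lambda|f|\big\|_{L^2(v_\beta)}\big\|(1+2|\re g|)h\big\|_{L^2(v_\beta)}\\
&\le\eps\,C_1(1+4\kappa C_1)\norm{f}_\beta\norm{h}_\beta .\qedhere
\end{align*}
\end{proof}

\subsection{Return to the original space}

We now transfer Proposition \ref{prop:bergman} from $\CH_\beta$ to $\CH_s$. Consider the differential operators
\[
S_\eps=\prod_{j=0}^{N-1}(R+s+j-i\eps A),\qquad
T_\eps=\prod_{j=N}^{2N-1}(R+s+j+i\eps A),
\]
where $A$ stands for multiplication by the function in \eqref{eq:g}. The factors within each product commute. By Lemma \ref{lem:derivative}, each factor is bounded from $\CH_t$ to $\CH_{t+2}$ for $t\ge s$. So $S_\eps$ and $T_\eps$ are bounded operators from $\CH_s$ to $\CH_\beta$, and for $0\le\eps\le1$,
\begin{equation}\label{eq:perturb}
\norm{S_\eps},\ \norm{T_\eps}\le C_3,\qquad \norm{S_\eps-S_0},\ \norm{T_\eps-T_0}\le C_3\,\eps .
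\end{equation}
Their adjoints, which map $\CH_\beta$ to $\CH_s$, are denoted by $S_\eps^*$ and $T_\eps^*$.

\begin{lem}\label{lem:ST}
The operators $S_\eps$ and $T_\eps$ have the following properties.
\begin{itemize}
\item[(i)] $S_0$ and $T_0$ are invertible, and $S_0T_0^*=(s)_{2N}\,\mathrm{Id}_{\CH_\beta}$.
\item[(ii)] There is $\eps_1=\eps_1(d,s,\kappa)\in(0,1]$ such that, for $0\le\eps\le\eps_1$, the operators $S_\eps^*$ and $T_\eps^*$ have inverses of norm at most $C_4$, and each of them maps $\CQ$ onto $\CQ$.
\item[(iii)] For such $\eps$ and $f,h\in\CQ$, we have $B_s^\eps(T_\eps^*f,S_\eps^*h)=(s)_{2N}\,B_\beta^\eps(f,h)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) On homogeneous polynomials of degree $n$, the operators $S_0$ and $T_0$ act as the scalars $(n+s)_N$ and $(n+s+N)_N$. By \eqref{eq:norms}, the operator $T_0^*$ acts as $(n+s+N)_N\,(s)_n/(\beta)_n$. Now
\[
(s)_n\,(n+s)_N\,(n+s+N)_N=(s)_{n+2N}=(s)_{2N}\,(\beta)_n .
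\]
Hence both $S_0T_0^*$ and $T_0^*S_0$ are $(s)_{2N}$ times the identity.

(ii) The first assertion follows from (i) and \eqref{eq:perturb}. Acting on formal series, $S_\eps$ does not lower the order of vanishing at the origin. It also preserves the relation $a\equiv0$, because $I$ is homogeneous. Therefore $S_\eps^*$ maps the space of elements of $\CQ$ of degree at most $n$ into itself. Being injective, it maps this finite dimensional space onto itself. The same applies to $T_\eps^*$.

(iii) Since $Rw=i\eps Aw$, for every formal series $p$ we have
\[
(R-i\eps A)(wp)=w\,Rp,\qquad (R+i\eps A)(p/w)=(Rp)/w .
\]
It follows that $S_\eps(wp)=w\,S_0p$ and $T_\eps(p/w)=(T_0p)/w$. Pairing with polynomials, which involves only finitely many coefficients, we find
\[
M_{w,s}^*S_\eps^*h=S_0^*M_{w,\beta}^*h,\qquad
M_{1/w,s}^*T_\eps^*f=T_0^*M_{1/w,\beta}^*f .
\]
Substituting in \eqref{eq:form} gives
\[
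B_s^\eps(T_\eps^*f,S_\eps^*h)=\langle S_0T_0^*M_{1/w,\beta}^*f,\ M_{w,\beta}^*h\rangle_\beta ,
\]
and (i) completes the proof.
\end{proof}

\begin{prop}\label{prop:descent}
For $0\le\eps\le\eps_1$ and $f,h\in\CQ$,
\[
|B_s^\eps(f,h)-\langle f,h\rangle_s|\le C_5\,\eps\norm{f}_s\norm{h}_s .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:ST}(ii), we may write $f=T_\eps^*f'$ and $h=S_\eps^*h'$ with $f',h'\in\CQ$, where $\norm{f'}_\beta\le C_4\norm{f}_s$ and $\norm{h'}_\beta\le C_4\norm{h}_s$. Parts (i) and (iii) of the same lemma give
\begin{align*}
B_s^\eps(f,h)-\langle f,h\rangle_s
={}&(s)_{2N}\big(B_\beta^\eps(f',h')-\langle f',h'\rangle_\beta\big)\\
&+\big\langle(S_0T_0^*-S_\eps T_\eps^*)f',h'\big\rangle_\beta .
\end{align*}
The first term is controlled by Proposition \ref{prop:bergman}. For the second, \eqref{eq:perturb} gives $\norm{S_0T_0^*-S_\eps T_\eps^*}\le2C_3^2\eps$.
\end{proof}

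\begin{proof}[Proof of Theorem \ref{thm:contractive}]
The congruence $e^g\equiv\Phi$ was proved in Lemma \ref{lem:log}. Let $\eps_0=\min\{\eps_1,1/C_5\}$ and $0<\eps\le\eps_0$. By Proposition \ref{prop:descent}, we have $\re B_s^\eps(h,h)\ge0$ for all $h\in\CQ$.

Put $u=w^2$. Given $f\in\CQ$, take $h=M_{w,s}^*f\in\CQ$. Then $M_{1/w,s}^*h=f$ and $M_{w,s}^*h=M_{u,s}^*f$, so that
\begin{equation}\label{eq:accretive}
\re\langle f,M_{u,s}^*f\rangle_s\ge0,\qquad f\in\CQ .
\end{equation}
Since $u(0)=1$, the series $u+1$ is invertible in $\C[[z]]$, and $\psi:=\tanh(i\eps g)$ equals $(u-1)/(u+1)$. Every $q\in\CQ$ can therefore be written as $q=M_{u,s}^*f+f$ with $f\in\CQ$, and then $M_{\psi,s}^*q=M_{u,s}^*f-f$. By \eqref{eq:accretive},
\[
\norm{q}_s^2-\|M_{\psi,s}^*q\|_s^2=4\re\langle f,M_{u,s}^*f\rangle_s\ge0 .
\]
This shows that $\norm{\psi}_{I,s}\le1$.
\end{proof}

For $\eps>0$ we denote by $\ell_\eps$ the conformal map
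\begin{equation}\label{eq:ell}
\ell_\eps(\lambda)=\frac{1}{2i\eps}\log\frac{1+\lambda}{1-\lambda},\qquad\ell_\eps(0)=0,
\end{equation}
of the unit disc $\D$ onto the strip $\{|\re\xi|<\pi/(4\eps)\}$. Its inverse is $\xi\mapsto\tanh(i\eps\xi)$. Taking $I=\{0\}$ in Theorem \ref{thm:contractive}, we obtain a description of the invertible multipliers of all the spaces $\CH_s$.

\begin{cor}\label{cor:structure}
Let $s>0$, and let $\varphi$ be holomorphic on $\B_d$ with $\varphi(0)=1$. Then $\varphi$ is an invertible element of $\Mult(\CH_s)$ if and only if
\[
\varphi=\Big(\frac{1+\psi}{1-\psi}\Big)^{i\mu}
\]
for some real $\mu$ and some multiplier $\psi$ of $\CH_s$ of norm at most $1$ with $\psi(0)=0$.
\end{cor}

\begin{proof}
If $\varphi$ is invertible, apply Theorem \ref{thm:contractive} with $\Phi=\varphi$ and $\Psi=1/\varphi$, and take $\psi=\tanh(i\eps_0g)$ and $\mu=-1/(2\eps_0)$. Conversely, the functions $h_\pm(\lambda)=((1+\lambda)/(1-\lambda))^{\pm i\mu}$ are bounded on $\D$. By von Neumann's inequality, the multipliers $h_\pm(r\psi)$, $0<r<1$, are uniformly bounded. Hence their pointwise limits $\varphi^{\pm1}$ are multipliers.
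\end{proof}

\section{Invertible noncommutative liftings}\label{sec:lifting}

\subsection{The lifting theorem}

We now specialize to $s=1$ and prove the main result.

\begin{thm}\label{thm:main}
For every positive integer $d$ and every $\kappa\ge1$ there is a constant $C=C(d,\kappa)$ with the following property. Let $I\subset\C[z_1,\dots,z_d]$ be a proper homogeneous ideal, and let $\varphi$ be an invertible element of $\CM_I$ with
\[
\varphi(0)=1,\qquad\norm{\varphi}_I\le\kappa,\qquad\|\varphi^{-1}\|_I\le\kappa .
\]
Then there is an analytic nc function $G$ on $\ncB_d$ with $G(0)=0$ such that
\[
\norm{\re G(X)}\le C\quad\text{for all }X\in\ncB_d,
\]
and $F=e^G$ lifts $\varphi$. The function $F$ is invertible in $H^\infty(\ncB_d)$, and $\|F^{\pm1}\|_\infty\le e^C$. In particular, every invertible element of $\CM_I$ has an invertible lifting.
\end{thm}

\begin{proof}
By Theorem \ref{thm:clt}, the classes $\varphi$ and $\varphi^{-1}$ have representatives $\Phi,\Psi\in\CM_d$ of norm at most $\kappa$. These satisfy \eqref{eq:hyp} with $s=1$. Let $g$ be given by \eqref{eq:g}, and put $\eps=\eps_0(d,1,\kappa)$ and $\psi=\tanh(i\eps g)$. By Theorem \ref{thm:contractive}, we have $\norm{\psi}_I\le1$. A second application of Theorem \ref{thm:clt} yields $W\in H^\infty(\ncB_d)$ with $\norm{W}_\infty\le1$ and $\pi(W)\equiv\psi$.

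Since $I$ is proper, $W(0)=\psi(0)=0$. The Schwarz lemma on the discs $\lambda\mapsto\lambda X/\norm{X}$ then gives $\norm{W(X)}\le\norm{X}<1$ on $\ncB_d$. With $\ell_\eps$ as in \eqref{eq:ell}, we may thus define an analytic nc function by
\[
G(X)=\ell_\eps(W(X)).
\]
A strict contraction $T$ has a dilation of the form $rU$ with $r<1$ and $U$ unitary, so $\norm{\re\ell_\eps(T)}\le\sup_\D|\re\ell_\eps|$. Hence $\norm{\re G(X)}\le C$, where $C=\pi/(4\eps)$. Likewise, von Neumann's inequality applied to $e^{\pm\ell_\eps}$ gives $\|e^{\pm G(X)}\|\le e^C$.

The power series of $G$ is the formal composition of $\ell_\eps$ with that of $W$. Therefore
\[
\pi(G)=\ell_\eps(\pi(W))\equiv\ell_\eps(\psi)=g,
\]
and so $\pi(e^G)\equiv e^g\equiv\Phi$. The last assertion follows on dividing an invertible element by its constant term, which is not zero.
\end{proof}

We record three consequences. The first concerns commutative functions only.

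\begin{cor}
Let $V\subset\B_d$ be the zero set of a proper homogeneous ideal. Every invertible multiplier $\varphi$ of $H^2_d|_V$ extends to an invertible multiplier of $H^2_d$. If $\varphi(0)=1$ and $\norm{\varphi^{\pm1}}\le\kappa$, the extension and its inverse can be chosen of norm at most $e^{C(d,\kappa)}$, whatever the variety $V$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to the radical ideal of $V$, and take $\pi(F)$.
\end{proof}

\begin{cor}
A holomorphic function $\varphi$ on $\B_d$ is the restriction of an analytic nc function $F$ with invertible values and
\[
\sup_{X\in\ncB_d}\norm{F(X)}<\infty,\qquad\sup_{X\in\ncB_d}\|F(X)^{-1}\|<\infty,
\]
if and only if $\varphi\in\CM_d$ and $\inf_{\B_d}|\varphi|>0$.
\end{cor}

\begin{proof}
The conditions are necessary by Theorem \ref{thm:clt}. Conversely, by the corona theorem of Costea, Sawyer and Wick \cite{CSW}, a multiplier of $H^2_d$ which is bounded away from zero is invertible in $\CM_d$. Now apply Theorem \ref{thm:main} with $I=\{0\}$.
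\end{proof}

\begin{cor}
The spectrum of $\varphi\in\CM_I$ is the intersection of the spectra of its liftings in $H^\infty(\ncB_d)$.
\end{cor}

\begin{proof}
The spectrum of any lifting contains that of $\varphi$. If $\varphi-\lambda$ is invertible, it has an invertible lifting $F$. Then $F+\lambda$ lifts $\varphi$, and its spectrum omits $\lambda$.
\end{proof}

\subsection{Examples}

The first example shows that the symmetric lifting need not be invertible, even for a polynomial (compare \cite{AHMR}).

\begin{ex}\label{ex:symmetric}
Let $d=2$, $I=\{0\}$ and $\varphi=1+cz_1z_2$ with $\sqrt2\le c<2$. The multiplier norm of $(z_1z_2)^n$ is $\binom{2n}{n}^{-1/2}$, so $z_1z_2$ has spectral radius $1/2$ and $\varphi$ is invertible. Its symmetric lifting is $1+(c/\sqrt2)P$, where $P=(Z_1Z_2+Z_2Z_1)/\sqrt2$. The operator $L_P$ is a non-unitary isometry on $\CF$, so its spectrum is $\overline\D$. Hence this lifting is not invertible.
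\end{ex}

Next, invertibility cannot in general be achieved without a large increase of the norms.

\begin{ex}
Let $d=1$, $I=(z^2)$ and $\varphi=1+cz$ with $c>0$. Then $\varphi^{-1}=1-cz$, and both have norm at most $1+c$. Suppose that $F$ lifts $\varphi$ and $\norm{F^{\pm1}}_\infty\le K$. On scalar points, $\log F$ maps $\D$ into the strip $\{|\re\xi|<\log K\}$, fixes the origin, and has derivative $c$ there. The Schwarz lemma gives $K\ge e^{\pi c/4}$. Thus the bound $e^{C(d,\kappa)}$ in Theorem \ref{thm:main} must grow at least exponentially in $\kappa$.
\end{ex}

Finally, the theorem fails for varieties that are not homogeneous.

\begin{ex}
Let $V=\{z\in\B_2: z_1z_2=1/4\}$. The function $z_1$ is an invertible multiplier of $H^2_2|_V$, with inverse $4z_2$. It has winding number $1$ along the loop $\theta\mapsto(e^{i\theta}/2,e^{-i\theta}/2)$ in $V$. So it has no continuous extension to $\B_2$ without zeros, and in particular no invertible lifting.
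\end{ex}

\section{A bounded symbol theorem}\label{sec:symbol}

In this section we apply Theorem \ref{thm:main} to the several variable form of Sarason's question.

\begin{defn}
Let $I$ be a proper homogeneous ideal and $a,a'\in\C[[z]]$. The \emph{truncated Toeplitz form} with symbol $a+\overline{a'}$ is
\[
\tau_{a,a'}(f,h)=\langle f,M_{a,1}^*h\rangle_1+\langle M_{a',1}^*f,h\rangle_1,\qquad f,h\in\CQ .
\]
Its norm is $\norm{\tau_{a,a'}}=\sup\{|\tau_{a,a'}(f,h)|:\norm{f}_1\le1,\ \norm{h}_1\le1\}$.
\end{defn}

For $d=1$ and $I=(z^n)$, these are the forms given by the $n\times n$ Toeplitz matrices. In general the form may be bounded although neither $a$ nor $a'$ belongs to $\CM_I$, so Theorem \ref{thm:clt} cannot be applied to the two halves separately.

\begin{thm}\label{thm:symbol}
For every positive integer $d$ there is a constant $K_d$ with the following property. For every proper homogeneous ideal $I$ and every bounded truncated Toeplitz form $\tau_{a,a'}$, there are analytic nc functions $U$ and $U'$ on $\ncB_d$ which lift $a$ and $a'$ and satisfy
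\[
\sup_{X\in\ncB_d}\norm{U(X)+U'(X)^*}\le K_d\norm{\tau_{a,a'}} .
\]
\end{thm}

\begin{proof}
We first prove the following claim. If $\gamma\in\C[[z]]$ satisfies
\begin{equation}\label{eq:realpart}
|\re\langle f,M_{\gamma,1}^*f\rangle_1|\le\norm{f}_1^2,\qquad f\in\CQ,
\end{equation}
then $\gamma$ has a lifting $G$ with $\norm{\re G(X)}\le1+C(d,e^2)$ on $\ncB_d$.

Taking $f=1$ in \eqref{eq:realpart} gives $|\re\gamma(0)|\le1$. Put $\gamma_0=\gamma-\gamma(0)$. On the finite dimensional space of elements of $\CQ$ of degree at most $n$, the real part of the operator $M_{\gamma_0,1}^*$ has norm at most $2$. Hence the operators $M^*_{e^{\pm\gamma_0},1}=\exp(\pm M_{\gamma_0,1}^*)$ have norm at most $e^2$ there. As $n$ is arbitrary, $\|e^{\pm\gamma_0}\|_I\le e^2$. Theorem \ref{thm:main} now provides $G_0$ with $G_0(0)=0$, with $\norm{\re G_0(X)}\le C(d,e^2)$, and with $e^{\pi(G_0)}\equiv e^{\gamma_0}$. Taking formal logarithms, we get $\pi(G_0)\equiv\gamma_0$. So $G=G_0+\gamma(0)$ proves the claim.

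We turn to the theorem. If $\tau_{a,a'}=0$, then testing with $f=1$ and with $h=1$ shows that $a\equiv a(0)$, $a'\equiv a'(0)$ and $a(0)+\overline{a'(0)}=0$, so constant liftings suffice. Otherwise, after scaling by a positive number, we may assume that $\norm{\tau_{a,a'}}=1$. Put $\gamma_1=a+a'$ and $\gamma_2=-i(a-a')$. For $f\in\CQ$ we have
\[
\tau_{a,a'}(f,f)=\re\langle f,M_{\gamma_1,1}^*f\rangle_1+i\re\langle f,M_{\gamma_2,1}^*f\rangle_1 .
\]
Thus $\gamma_1$ and $\gamma_2$ satisfy \eqref{eq:realpart}. Let $G_1$ and $G_2$ be the liftings given by the claim, and set
\[
U=\tfrac12(G_1+iG_2),\qquad U'=\tfrac12(G_1-iG_2).
\]
These lift $a$ and $a'$, and $U(X)+U'(X)^*=\re G_1(X)+i\re G_2(X)$. The theorem follows with $K_d=2+2C(d,e^2)$.
\end{proof}

\begin{rem}
Two extensions of Theorem \ref{thm:main} are not covered by our method. The first is the case $d=\infty$, where none of the spaces $\CH_\beta$ is a Bergman space. The second is the case of matrix-valued multipliers, where the logarithm \eqref{eq:g} is not available. We do not know whether invertible liftings always exist in either case.
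\end{rem}

\end{document}
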